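\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\Hh}{H_h^\alpha}

\begin{document}
\title[The continuum limit for discrete NLS via step functions]
{A Short Proof of the Continuum Limit for Discrete Nonlinear Schr\"odinger Equations via Step Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yang proved that, for data in the energy space $H^\alpha$, solutions of the discrete (fractional) nonlinear Schr\"odinger equation on $h\Z^d$ approach those of the continuum equation in $L^2$ at the rate $h^{\alpha/(1+\alpha)}$. We give a short proof of this theorem in its full range. We read a lattice solution as a step function. It then solves an equation on $\R^d$ with exactly the continuum nonlinearity, and the comparison reduces to a pointwise inequality between two symbols. The necessary a priori bound is derived from van der Corput's second derivative test and Young's inequality, for the lattice and the continuum at once. The Calder\'on--Zygmund theory, the Littlewood--Paley inequality and the Keel--Tao theorem are not needed.
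\end{abstract}

\maketitle

\section{Introduction}

Replacing the Laplacian by a difference operator turns a dispersive equation into a system of ordinary differential equations. Whether this system is a numerical scheme or a physical model, one wants to know how quickly its solutions approach those of the original equation as the mesh is refined. We study this question for the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t u=(-\Delta)^\alpha u+\lambda F(u),\qquad F(z):=|z|^{p-1}z,
\end{equation}
on $\R^d$, with $p>1$ and $\lambda\in\R\setminus\{0\}$, and for its discrete version (DNLS)
\begin{equation}\label{DNLS}
i\partial_t u_h=(-\Delta_h)^\alpha u_h+\lambda F(u_h)
\end{equation}
on $h\Z^d$, where
\begin{equation}\label{Laplacian}
(\Delta_h f)(x):=\sum_{j=1}^d\frac{f(x+he_j)+f(x-he_j)-2f(x)}{h^2}.
\end{equation}

Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence for one-dimensional cubic lattices with long-range interactions, and Ignat and Zuazua \cite{IZ} obtained rates for schemes modified so as to retain the continuum dispersion. For \eqref{DNLS} itself with finite energy data, strong convergence with a rate is due to Hong and Yang \cite{HY}. Their proof rests on the harmonic analysis on $h\Z^d$ built in the companion paper \cite{HY0}, and on a study of how linear interpolation interacts with the linear flow and with the nonlinearity. The method has since been carried over to other domains \cite{HKNY, HKY} and other equations \cite{CA, Gr, W}. Chauleur \cite{Cha} uses Shannon interpolation instead, at the cost of aliasing estimates, for odd powers and smoother data in dimensions one and two. See also the recent work of Choi \cite{Choi} on the circle.

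Our aim is a simpler proof of the theorem of \cite{HY}. To state it, define the \emph{discretization} of $\varphi\in L^2(\R^d)$ and the \emph{linear interpolation} of $f:h\Z^d\to\C$ by
\begin{equation}\label{definitions}
\varphi_h(y):=\frac1{h^d}\int_{y+[0,h)^d}\varphi,\qquad
(p_hf)(x):=f(y)+\sum_{j=1}^d\frac{f(y+he_j)-f(y)}{h}(x-y)_j,
\end{equation}
for $y\in h\Z^d$ and $x\in y+[0,h)^d$.

\begin{thm}[Continuum limit]\label{main}
Let either $\alpha=1$ and $d\in\{1,2,3\}$, or $d=1$ and $\alpha\in(\frac13,1)\setminus\{\frac12\}$. Assume that
\begin{equation}\label{range}
(d-2\alpha)(p-1)<4\alpha\quad\textup{if }\lambda>0,\qquad\quad d(p-1)<4\alpha\quad\textup{if }\lambda<0.
\end{equation}
For $\varphi\in H^\alpha(\R^d)$ and $h\in(0,1]$, let $u$ be the global solution of \eqref{NLS} with data $\varphi$ (see Appendix \ref{appendix}), and $u_h$ the global solution of \eqref{DNLS} with data $\varphi_h$. Then
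$$\|p_hu_h(t)-u(t)\|_{L^2(\R^d)}\le Ah^{\frac{\alpha}{1+\alpha}}e^{B|t|}\|\varphi\|_{H^\alpha(\R^d)}\qquad\textup{for all }t\in\R,$$
where $A$ depends only on $d,\alpha,p,\lambda$, and $B$ only on these parameters and $\|\varphi\|_{H^\alpha}$.
\end{thm}

\begin{rem}
The conditions \eqref{range} are those of \cite[Theorem 1.1]{HY} with denominators cleared. That theorem has the larger factor $(1+\|\varphi\|_{H^\alpha})^p$ on the right, so it is contained in Theorem \ref{main}. Note that the first inequality in \eqref{range} holds for both signs of $\lambda$.
\end{rem}

We keep the outer frame of \cite{HY}: dispersion controls $\int\|u_h\|_{L^\infty}^{p-1}dt$ uniformly in $h$, and Gr\"onwall's inequality in $L^2$ finishes the proof. Three observations remove most of the work inside this frame.

\begin{enumerate}[(i)]
\item \emph{The two equations can be posed on the same space.} Extending a lattice function to a step function commutes exactly with $F$ and with every function of $\Delta_h$. Thus $u_h$ solves \eqref{DNLS} on all of $\R^d$. A step function is rough, but this does no harm if Duhamel's formula is arranged so that the difference of the two propagators falls only on $\varphi$ and $F(u)$; see \eqref{difference}. The Fourier symbol of $p_h$, its Sobolev bounds, and its commutators with the flow and with $F$, which occupy most of \cite[Section 5]{HY}, never arise.

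\item \emph{Only one, non-sharp, linear estimate is needed.} It is an $L_t^qL_x^\infty$-bound, and \eqref{range} leaves room in it. We may therefore cut frequencies with indicator functions, estimate each piece by Young's inequality, and sum by the triangle inequality. This replaces the route through the lattice Calder\'on--Zygmund theory, the Littlewood--Paley inequality, the spaces $W_h^{s,r}$ and the Keel--Tao theorem in \cite{HY0} and \cite[Sections 2--3]{HY}.

\item \emph{The nonlinear bound is an a priori estimate.} Both solutions are already given, so no contraction argument uniform in $h$ is required. The same few lines treat $u_h$ and $u$.
\end{enumerate}

\begin{rem}
\begin{enumerate}[(i)]
\item The individual devices are known, and the contribution here is the way they are combined. Treating a difference scheme as a Fourier multiplier on $\R^d$ is classical \cite{BTW}. Step functions have long served in compactness arguments (see \cite{Lad, KLS}), and Schmidt and Umeda \cite{SU} use them for continuum limits of linear Dirac operators. The $TT^*$ argument is standard \cite{GV}, and frequency pieces are summed with a small loss in \cite{HKY} as well. The decay rates in Lemma \ref{kernel} are those found in \cite{SK, HY0, HY}; we prove them directly.
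\item For $d\ge2$, the function $p_hf$ may jump across the faces of the cubes, as it does when $f$ is the indicator of one point. The $H^1$-bound for $p_hf$ in \cite[Lemma 5.2]{HY} therefore requires a modification of $p_h$. We use no regularity of $p_hf$, and prove the theorem for $p_h$ as defined in \eqref{definitions}.
\end{enumerate}
\end{rem}

\subsection{Organization of the paper}
Section 2 places both equations on $\R^d$. Sections 3 and 4 give the time-averaged $L^\infty$-bounds for linear and nonlinear solutions. Section 5 contains three approximation inequalities, and Section 6 the proof of Theorem \ref{main}. The appendix recalls what is meant by the solution $u$.

\subsection{Notations}
Constants $C$, and those implicit in $\ls$ and $\sim$, depend only on $d,\alpha,p,\lambda$. Norms are taken over $\R^d$ unless a domain is shown. We allow $h=0$, which stands for the continuum. In particular $\Delta_0:=\Delta$, $\varphi_0:=\varphi$, and $u_0:=u$ is the \emph{solution} of \eqref{NLS}. Numbered results in \cite{Dinh, HY} refer to the arXiv versions.

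\section{Preliminaries}

\subsection{Lattice functions as step functions}
For $h>0$, let $V_h$ be the closed subspace of $L^2(\R^d)$ of functions that are constant on each cube $y+[0,h)^d$, $y\in h\Z^d$. We identify square summable lattice functions with elements of $V_h$. The lattice norm $(h^d\sum|f|^r)^{1/r}$ then equals $\|f\|_{L^r}$. Put $V_0:=H^\alpha$.

Formula \eqref{Laplacian} makes sense for every $x\in\R^d$ and defines a bounded self-adjoint operator on $L^2(\R^d)$. This operator preserves $V_h$ and acts there as the lattice Laplacian, so the same is true of its continuous functions. Since $F$ acts pointwise, \emph{the step function $u_h$ solves \eqref{DNLS} on $\R^d$}.

On $L^2(\R^d)$, the operator $(-\Delta_h)^\alpha$ is the Fourier multiplier with symbol
$$\omega_h(\xi):=\Big(\sum_{j=1}^d\sigma_h(\xi_j)^2\Big)^\alpha,\qquad \sigma_h(\eta):=\frac2h\sin\frac{h\eta}2,\qquad\sigma_0(\eta):=\eta.$$
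For $h\in[0,1]$ and $f\in L^2(\R^d)$, not necessarily in $V_h$, set
$$S_h(t)f:=e^{-it(-\Delta_h)^\alpha}f,\qquad\|f\|_{\Hh}^2:=\|f\|_{L^2}^2+\|(-\Delta_h)^{\alpha/2}f\|_{L^2}^2.$$
The flow $S_h(t)$ preserves the $L^2$ and $\Hh$ norms, and $H_0^\alpha=H^\alpha$.

For fixed $h>0$, the inequality $\|f\|_{L^\infty}\le h^{-d/2}\|f\|_{L^2}$ on $V_h$ makes \eqref{DNLS} an ordinary differential equation in $V_h$ whose right side is Lipschitz on bounded sets. Differentiation in time shows that
\begin{equation}\label{conserved}
\|u_h(t)\|_{L^2}\quad\textup{and}\quad\|u_h(t)\|_{\Hh}^2+\frac{2\lambda}{p+1}\|u_h(t)\|_{L^{p+1}}^{p+1}\quad\textup{are constant in }t.
\end{equation}
Hence $u_h$ is global, $\|u_h(t)\|_{L^\infty}^{p-1}$ is locally integrable in $t$, and
\begin{equation}\label{Duhamel}
u_h(t)=S_h(t-a)u_h(a)-i\lambda\int_a^tS_h(t-s)F(u_h(s))\,ds.
\end{equation}
These properties also hold for $h=0$ (Appendix \ref{appendix}), and they are all that we assume about $u$.

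\subsection{The Fourier transform}
For $h>0$ and $f\in V_h$, let $\mathcal F_hf(\xi):=h^d\sum_{y\in h\Z^d}f(y)e^{-iy\cdot\xi}$ on $Q_h:=[-\frac\pi h,\frac\pi h]^d$. Let $\mathcal F_0$ be the usual Fourier transform and $Q_0:=\R^d$. Then
\begin{equation}\label{inversion}
S_h(t)f(x)=\frac1{(2\pi)^d}\int_{Q_h}e^{i(x\cdot\xi-t\omega_h(\xi))}\mathcal F_hf(\xi)\,d\xi,\qquad f\in V_h,
\end{equation}
at the lattice points if $h>0$, and in $L^2(\R^d)$ if $h=0$. As $\omega_h(\xi)\sim|\xi|^{2\alpha}$ on $Q_h$, Plancherel's theorem gives
\begin{equation}\label{Plancherel}
\|f\|_{\Hh}\sim\|(1+|\xi|^\alpha)\mathcal F_hf\|_{L^2(Q_h)},\qquad f\in V_h.
\end{equation}

\begin{lem}[Gagliardo--Nirenberg inequality]\label{GN}
Let $\theta:=\frac{d(p-1)}{2\alpha(p+1)}$. Then $\theta<1$, and for $h\in[0,1]$ and $f\in V_h$,
$$\|f\|_{L^{p+1}}\ls\|f\|_{L^2}^{1-\theta}\|f\|_{\Hh}^\theta.$$
\end{lem}

\begin{proof}
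The inequality $\theta<1$ is the first one in \eqref{range}. Let $\frac1m=\frac12-\frac1{p+1}$, so that $\frac d{\alpha m}=\theta$. For $a>0$, the Hausdorff--Young and H\"older inequalities give
$$\|f\|_{L^{p+1}}\ls\big\|(a+|\xi|^\alpha)^{-1}\big\|_{L^m}\big\|(a+|\xi|^\alpha)\mathcal F_hf\big\|_{L^2(Q_h)}\ls a^{\theta-1}\big(a\|f\|_{L^2}+\|f\|_{\Hh}\big).$$
Take $a=\|f\|_{\Hh}/\|f\|_{L^2}$.
\end{proof}

\section{A Uniform $L^\infty$-bound for Linear Flows}

\begin{prop}[Time-averaged bound for linear flows]\label{linear}
There is $q\in(2,\infty]$ with $q>p-1$ such that, for all $h\in[0,1]$ and $f\in V_h$,
$$\|S_h(t)f\|_{L_t^q(\R;L^\infty)}\ls\|f\|_{\Hh}.$$
\end{prop}

If $d<2\alpha$, this holds with $q=\infty$ by \eqref{inversion}, \eqref{Plancherel} and the Cauchy--Schwarz inequality. In the remaining cases we put
$$\gamma:=\tfrac12\quad\textup{if }d=1,\ \tfrac13<\alpha<\tfrac12,\qquad\quad\gamma:=\tfrac d3\quad\textup{if }d\in\{2,3\},\ \alpha=1,$$
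and use the following lemma.

\begin{lem}[Kernel estimate]\label{kernel}
For $h\in[0,1]$ and $N\ge1$, let $Q_{h,N}:=Q_h\cap[-N,N]^d$ and
$$K_N(t,x):=\int_{Q_{h,N}}e^{i(x\cdot\xi-t\omega_h(\xi))}\,d\xi.$$
Then $|K_N(t,x)|\ls N^d(1+N^{2\alpha}|t|)^{-\gamma}$ for all $(t,x)\in\R\times\R^d$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{linear} for $d\ge2\alpha$, assuming Lemma \ref{kernel}]
Fix $q$ with
$$\max\Big\{p-1,\frac2\gamma\Big\}<q<q_c:=\frac{4\alpha}{d-2\alpha}\in(0,\infty].$$
This is possible because $p-1<q_c$ by \eqref{range}, while for $d=1,2,3$ the interval $(\frac2\gamma,q_c)$ is $(4,\frac{4\alpha}{1-2\alpha})$, $(3,\infty)$, $(2,4)$ respectively. The first of these is nonempty since $\alpha>\frac13$.

For $g\in L^2(Q_{h,N})$, consider the continuous function
$$T_Ng(t,x):=\int_{Q_{h,N}}e^{i(x\cdot\xi-t\omega_h(\xi))}g(\xi)\,d\xi,\qquad(t,x)\in\R\times\R^d.$$
The operator $T_NT_N^*$ is space-time convolution with $K_N$. For a test function $G$, Young's inequality in time and Lemma \ref{kernel} with $\gamma q/2>1$ yield
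$$\|T_N^*G\|_{L^2(Q_{h,N})}^2=\langle K_N*G,G\rangle\le\|K_N\|_{L_t^{q/2}L_x^\infty}\|G\|_{L_t^{q'}L_x^1}^2\ls N^{d-\frac{4\alpha}q}\|G\|_{L_t^{q'}L_x^1}^2.$$
By duality, $\|T_Ng\|_{L_t^qL_x^\infty}\ls N^{\frac d2-\frac{2\alpha}q}\|g\|_{L^2}$.

Now write $\mathcal F_hf=g_1+g_2+g_4+\cdots$, where $g_1$ is the restriction of $\mathcal F_hf$ to $Q_{h,1}$, and $g_N$ is its restriction to $Q_{h,N}\setminus Q_{h,N/2}$ for dyadic $N\ge2$. By \eqref{Plancherel}, $\|g_N\|_{L^2}\ls N^{-\alpha}\|f\|_{\Hh}$. The supremum of a step function is its supremum over the lattice, so \eqref{inversion} gives
$$\|S_h(t)f\|_{L_t^qL_x^\infty}\le\sum_N\|T_Ng_N\|_{L_t^qL_x^\infty}\ls\sum_NN^{\frac d2-\alpha-\frac{2\alpha}q}\|f\|_{\Hh}.$$
The dyadic sum converges because $q<q_c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
We use van der Corput's second derivative test \cite[Chapter VIII, Proposition 2]{St}: if $\phi$ is real and smooth with $|\phi''|\ge\mu>0$ on a bounded open interval, then the integral of $e^{i\phi}$ over that interval is $O(\mu^{-1/2})$, with an absolute constant.

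The bound $|K_N|\le(2N)^d$ lets us assume $N^{2\alpha}|t|>1$. If $\alpha=1$, then $K_N$ is a product of $d$ one-dimensional kernels. Since $\omega_h$ is even, in all cases it suffices to estimate the one-dimensional integral
$$k:=\int_Je^{i(x\xi-t\sigma_h(\xi)^{2\alpha})}\,d\xi,\qquad J:=\big(0,\min\{N,\tfrac\pi h\}\big),$$
uniformly in $x\in\R$. On $J$ we have $0<\sigma_h\le N$ and
\begin{equation}\label{curvature}
(\sigma_h^{2\alpha})''(\xi)=2\alpha\,\sigma_h(\xi)^{2\alpha-2}\big(2\alpha\cos^2\tfrac{h\xi}2-1\big).
\end{equation}

If $\alpha<\frac12$, the modulus of \eqref{curvature} is at least $2\alpha(1-2\alpha)N^{2\alpha-2}$. Hence $|k|\ls N(N^{2\alpha}|t|)^{-1/2}$.

If $\alpha=1$, the modulus of \eqref{curvature} is $2|\cos h\xi|\ge2|1-\frac2\pi h\xi|$. Put $\delta:=(N^2|t|)^{-1/3}<1$. The part of $J$ where $|1-\frac2\pi h\xi|<\delta$ is empty, or is an interval $(a,b)$ with $a/b\ge\frac{1-\delta}{1+\delta}\ge1-2\delta$ and $b\le N$. Its length is therefore at most $2\delta N$. The rest of $J$ consists of at most two intervals, on which the test applies with $\mu=2\delta|t|$. Thus
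$$|k|\ls\delta N+(\delta|t|)^{-1/2}=2N(N^2|t|)^{-1/3},$$
and we take the product over the $d$ coordinates.
\end{proof}

\section{A Uniform $L^\infty$-bound for Nonlinear Flows}

For $h\in[0,1]$ and $t\ge0$, set
$$\Lambda_h(t):=\int_0^t\|u_h(s)\|_{L^\infty}^{p-1}\,ds,\qquad Y_h(t):=\|\varphi_h\|_{\Hh}+|\lambda|\int_0^t\|F(u_h(s))\|_{\Hh}\,ds.$$

\begin{prop}[A priori bounds]\label{nonlinear}
For every $R>0$ there is $\tau>0$, depending only on $R,d,\alpha,p,\lambda$, with the following property. If $h\in[0,1]$ and $\|\varphi_h\|_{\Hh}\le R$, then for all $t\ge0$,
$$\Lambda_h(t)\le1+\frac t\tau,\qquad\|u_h(t)\|_{\Hh}\le Y_h(t)\ls e^{p|\lambda|t/\tau}\|\varphi_h\|_{\Hh}.$$
\end{prop}

The proof uses the elementary inequality
\begin{equation}\label{Lipschitz}
|F(z)-F(w)|\le p\max\{|z|,|w|\}^{p-1}|z-w|
\end{equation}
through the next lemma, an instance of the contraction property of Dirichlet forms \cite{BD}.

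\begin{lem}[Nonlinear estimate]\label{chain}
For $h\in[0,1]$ and $f\in V_h\cap L^\infty$, we have $\|F(f)\|_{\Hh}\le p\|f\|_{L^\infty}^{p-1}\|f\|_{\Hh}$.
\end{lem}

\begin{proof}
For $s>0$, the heat operator $e^{s\Delta_h}$ is convolution with a symmetric probability measure $\mu_s$. For $h=0$ this is a Gaussian. For $h>0$, expand $e^{-2ds/h^2}e^{s(\Delta_h+2d/h^2)}$ in a power series and note that $\Delta_h+2d/h^2$ is $h^{-2}$ times a sum of $2d$ translations. Consequently
$$D_s(f):=\langle(1-e^{s\Delta_h})f,f\rangle=\frac12\int\|f(\cdot+y)-f\|_{L^2}^2\,d\mu_s(y),$$
and \eqref{Lipschitz} gives $D_s(F(f))\le p^2\|f\|_{L^\infty}^{2(p-1)}D_s(f)$. By Plancherel's theorem, $\|(-\Delta_h)^{\alpha/2}f\|_{L^2}^2$ equals $c_\alpha\int_0^\infty D_s(f)s^{-1-\alpha}ds$ if $\alpha<1$, and $\lim_{s\downarrow0}D_s(f)/s$ if $\alpha=1$. The same holds for $F(f)$. This bounds the homogeneous part of the norm, and the $L^2$ part is immediate.
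\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlinear}]
First, $\sup_t\|u_h(t)\|_{\Hh}\le M$ for some $M=M(R)$ independent of $h$. Indeed, by Lemma \ref{GN}, the second quantity in \eqref{conserved} is at most $R^2+CR^{p+1}$, which settles the case $\lambda>0$. If $\lambda<0$, the same lemma and conservation of mass give
$$\|u_h(t)\|_{\Hh}^2\le R^2+CR^{p+1}+CR^{(1-\theta)(p+1)}\|u_h(t)\|_{\Hh}^{\frac{d(p-1)}{2\alpha}},$$
and the last exponent is less than $2$ by \eqref{range}.

Next, let $0\le a<b$ satisfy $\Lambda_h(b)-\Lambda_h(a)=1$. Apply Minkowski's inequality, Proposition \ref{linear} and Lemma \ref{chain} to \eqref{Duhamel}:
$$\|u_h\|_{L^q([a,b];L^\infty)}\ls\|u_h(a)\|_{\Hh}+\int_a^b\|u_h(s)\|_{L^\infty}^{p-1}\|u_h(s)\|_{\Hh}\,ds\le2M.$$
H\"older's inequality in time now gives $1\le(b-a)^{1-\frac{p-1}q}(CM)^{p-1}$. Since $q>p-1$, it follows that $b-a\ge\tau$ for some $\tau=\tau(M)>0$. The function $\Lambda_h$ is finite and continuous, so $[0,t]$ contains $\lfloor\Lambda_h(t)\rfloor$ non-overlapping intervals of this kind. Therefore $\Lambda_h(t)\le1+t/\tau$.

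Finally, $\|u_h(t)\|_{\Hh}\le Y_h(t)$ by \eqref{Duhamel}. Lemma \ref{chain} then gives $Y_h'\le p|\lambda|\Lambda_h'Y_h$ almost everywhere, so that $Y_h(t)\le e^{p|\lambda|\Lambda_h(t)}\|\varphi_h\|_{\Hh}$.
\end{proof}

\section{Approximation Errors}

\begin{lem}[Propagator, discretization and interpolation]\label{errors}
Let $h\in(0,1]$, $t\ge0$, $g\in H^\alpha$ and $f\in V_h$. Then
\begin{enumerate}[(i)]
\item $\|(S_h(t)-S_0(t))g\|_{L^2}\ls(1+t)h^{\frac\alpha{1+\alpha}}\|g\|_{H^\alpha}$;
\item $\|g_h-g\|_{L^2}\ls h^\alpha\|g\|_{H^\alpha}$ and $\|g_h\|_{\Hh}\ls\|g\|_{H^\alpha}$, where $g_h\in V_h$ is the discretization of $g$;
\item $\|p_hf-f\|_{L^2}\ls h^\alpha\|f\|_{\Hh}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part we use Plancherel's theorem on $\R^d$ and the inequality $\min\{2,r\}\le2r^\kappa$ for $r\ge0$ and $0<\kappa\le1$.

$(i)$ Since $\eta^2-h^2\eta^4\le\sigma_h(\eta)^2\le\eta^2$ on $\R$, the ratio $\rho:=|\xi|^{-2}\sum_j\sigma_h(\xi_j)^2\in[0,1]$ satisfies $1-\rho^\alpha\le1-\rho\le h^2|\xi|^2$. That is, $0\le\omega_0-\omega_h\le h^2|\xi|^{2+2\alpha}$ on all of $\R^d$. Taking $\kappa=\frac\alpha{2+2\alpha}$, we obtain
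$$\big|e^{-it\omega_h(\xi)}-e^{-it\omega_0(\xi)}\big|\le\min\big\{2,th^2|\xi|^{2+2\alpha}\big\}\le2t^\kappa h^{\frac\alpha{1+\alpha}}|\xi|^\alpha.$$

$(ii)$ The cube containing $x$ lies in $x+[-h,h]^d$, and $|e^{iy\cdot\xi}-1|\le2|y|^\alpha|\xi|^\alpha$. By Jensen's inequality,
$$\|g_h-g\|_{L^2}^2\le\frac1{h^d}\int_{[-h,h]^d}\|g(\cdot+y)-g\|_{L^2}^2\,dy\ls h^{2\alpha}\|g\|_{H^\alpha}^2.$$
Since $\omega_h\le\omega_0$ and $1+\omega_h\ls h^{-2\alpha}$, it follows that
$$\|g_h\|_{\Hh}\le\|g\|_{\Hh}+\|g_h-g\|_{\Hh}\ls\|g\|_{H^\alpha}+h^{-\alpha}\|g_h-g\|_{L^2}\ls\|g\|_{H^\alpha}.$$

$(iii)$ By \eqref{definitions}, $|p_hf-f|\le\sum_j|f(\cdot+he_j)-f|$ pointwise. The multiplier of the $j$-th difference satisfies $|e^{ih\xi_j}-1|=h|\sigma_h(\xi_j)|\le2$, so its modulus is at most $2|h\sigma_h(\xi_j)|^\alpha\le2h^\alpha\omega_h(\xi)^{1/2}$.
\end{proof}

\section{Proof of the Main Theorem}

Both equations are invariant under $v(t)\mapsto\overline{v(-t)}$, so we may assume $t\ge0$. By Lemma \ref{errors} $(ii)$, Proposition \ref{nonlinear} applies to all $h\in[0,1]$ with the same $R=C\|\varphi\|_{H^\alpha}$, and hence with the same $\tau$.

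Let $h\in(0,1]$. Subtracting the formulas \eqref{Duhamel} for $u_h$ and $u$, we find
\begin{equation}\label{difference}
u_h(t)-u(t)=\mathcal E(t)-i\lambda\int_0^tS_h(t-s)\big(F(u_h(s))-F(u(s))\big)\,ds,
\end{equation}
where
$$\mathcal E(t):=S_h(t)(\varphi_h-\varphi)+(S_h-S_0)(t)\varphi-i\lambda\int_0^t(S_h-S_0)(t-s)F(u(s))\,ds.$$
Parts $(i)$ and $(ii)$ of Lemma \ref{errors} give $\|\mathcal E(t)\|_{L^2}\le C(1+t)h^{\frac\alpha{1+\alpha}}Y_0(t)$. By \eqref{Lipschitz}, the function $e(t):=\|u_h(t)-u(t)\|_{L^2}$ therefore satisfies
$$e(t)\le C(1+t)h^{\frac\alpha{1+\alpha}}Y_0(t)+p|\lambda|\int_0^t\big(\|u_h(s)\|_{L^\infty}^{p-1}+\|u(s)\|_{L^\infty}^{p-1}\big)e(s)\,ds.$$
The first term on the right is nondecreasing. Gr\"onwall's inequality and Proposition \ref{nonlinear} yield
$$e(t)\ls(1+t)h^{\frac\alpha{1+\alpha}}Y_0(t)\exp\big\{p|\lambda|(\Lambda_h(t)+\Lambda_0(t))\big\}\ls h^{\frac\alpha{1+\alpha}}e^{Bt}\|\varphi\|_{H^\alpha},$$
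with $B:=1+3p|\lambda|/\tau$. It remains to pass from the step function to the linear interpolation. By Lemma \ref{errors} $(iii)$ and Proposition \ref{nonlinear},
$$\|p_hu_h(t)-u_h(t)\|_{L^2}\ls h^\alpha Y_h(t)\ls h^{\frac\alpha{1+\alpha}}e^{Bt}\|\varphi\|_{H^\alpha}.$$
Adding the last two estimates proves Theorem \ref{main}. \qed

\appendix

\section{The Solution of the Continuum Equation}\label{appendix}

The statement of Theorem \ref{main}, like that of \cite[Theorem 1.1]{HY}, presupposes the standard Cauchy theory for \eqref{NLS}. We use it only in the following qualitative form.

\emph{Under the hypotheses of Theorem \ref{main}, the integral form of \eqref{NLS} has a solution $u\in C(\R;H^\alpha)$ with $u(0)=\varphi$ that conserves mass and energy and belongs to $L^r_{\mathrm{loc}}(\R;L^\infty)$ for some $r>p-1$.}

For $\alpha=1$, see \cite[Chapters 4 and 6]{Caz}. When $d=2,3$, the solution constructed there lies in $L^r_{\mathrm{loc}}(\R;W^{1,\ell})$ with $\frac2r+\frac d\ell=\frac d2$, and taking $\ell$ slightly larger than $d$ gives both $W^{1,\ell}\subset L^\infty$ and $r>p-1$. For $\frac13<\alpha<\frac12$, see \cite[Theorem 1.1 and Proposition 1.5]{Dinh} and \cite{HS}. If $d<2\alpha$, then $H^\alpha\subset L^\infty$, and the usual fixed point argument in $H^\alpha$ gives the statement with $r=\infty$. By \eqref{Lipschitz} and Gr\"onwall's inequality in $L^2$, there is only one solution in this class, so it is the one considered in \cite{HY}.

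\end{document}
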